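\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\Net}{\mathcal N}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Cov}{Cov}

\title{A characterization of the stochastic reaction networks that remain positive recurrent under composition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It was recently proved that weakly reversible reaction networks, when modeled stochastically, are positive recurrent for all rate constants. Since a union of weakly reversible networks is weakly reversible, this stability survives when networks are composed. We determine exactly which networks are stable in this sense. We introduce a condition on the reactions, called recoverability, and prove that a network is recoverable if and only if its union with every weakly reversible network is positive recurrent for all rate constants. The condition lies strictly between weak reversibility and endotacticity. We also obtain positive recurrence for binary endotactic networks that contain all inflows, and for unions of weakly reversible and binary endotactic networks in which every species is diluted. The proof of sufficiency does not construct a Lyapunov function. Its test functions are read off from the occupation measure of the chain.
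\end{abstract}

\section{Introduction}

A reaction network lists the ways in which individuals of finitely many species can be created, destroyed and transformed. For instance, in
\begin{equation}\label{eq:example}
0\rightleftharpoons B,\qquad A+B\longrightarrow 2A\longrightarrow A,
\end{equation}
a resource $B$ enters and leaves the system, and a consumer $A$ uses the resource to reproduce and dies through competition. When counts are low, such a system is modeled by a continuous time Markov chain. A central problem is to decide from the reactions alone whether this chain settles into a stationary regime. A stationary regime is assumed, for example, in the averaging of fast subsystems \cite{KK} and in the analysis of synthetic controllers \cite{BGK}.

Work on this problem has been organized around the conjecture of Anderson and Kim \cite{AK} that the chain is positive recurrent whenever the network is \emph{weakly reversible}, meaning that each reaction lies on a directed cycle. The conjecture was known for complex balanced systems \cite{ACKurtz,ACKK}. Anderson, Cappelletti and Kim \cite{ACK} proved it for binary networks with one linkage class in which a multiple of each species is a complex, and the case of two species is treated in \cite{AACLM}. The full conjecture has now been proved by Cappelletti and Cuniberti \cite{CC} and by Peng et al.\ \cite{Peng}.

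It remains to understand how far structural stability extends beyond weak reversibility, which already fails for \eqref{eq:example}. In the deterministic theory the natural larger class is that of \emph{endotactic} networks \cite{CNP,GMS}. This class is too large for the stochastic model, since even strongly endotactic networks can be transient \cite{ACKN,AM}. Example~\ref{ex:binary} shows that this can happen for binary networks as well. To our knowledge, no replacement for the endotactic condition has been identified.

To make the question precise, note that unions of weakly reversible networks are weakly reversible. A weakly reversible network therefore stays positive recurrent when it is coupled to any reversible chemistry, with or without new species. This is the form of stability one needs when a network is only a part of a larger and incompletely known system. We ask which networks have it.

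Theorem~\ref{thm:main} gives the complete answer. We call a network \emph{recoverable} if, however the species are weighted, each reaction can be either undone or overwhelmed by reactions that are fast enough (Definition~\ref{def:rec}). Every union of recoverable networks is positive recurrent, for all rate constants. Conversely, if a network is not recoverable, then there is a reversible network that turns it into a pump, so that the counts tend to infinity with positive probability. Thus the recoverable networks form the unique largest class that is closed under unions, contains the reversible networks, and has only positive recurrent members. Theorem~\ref{thm:classes} lists consequences whose hypotheses can be checked directly.

Our proof of sufficiency borrows two ideas. From \cite{CC} we take the weighted count of the molecules left unused by a reaction, and the use of weighted counts with a bounded monotone correction. The selection of finitely many weight vectors by affine functions (Lemma~\ref{lem:select}) originates in the deterministic work \cite{OpenAI} and was adapted to the stochastic model in \cite{CC}; we prove the version we need. In \cite{CC} the correction is built from the return paths supplied by weak reversibility, and is then refined into a Lyapunov function. Here it is instead defined by the orders of magnitude of the probabilities with which rare species are present, under an occupation measure of the chain. This removes the need for return paths, and it leads to a condition that is also necessary.

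The paper is arranged as follows. Sections~\ref{sec:notation} and~\ref{sec:model} fix notation and describe the model. Section~\ref{sec:main} states the results. Section~\ref{sec:heights} reformulates recoverability in terms of heights. Sections~\ref{sec:rec} and~\ref{sec:trans} relate heights to positive recurrence and to transience, and Section~\ref{sec:classes} treats particular classes of networks.

\section{Notation}\label{sec:notation}

We write $\N=\{0,1,2,\dots\}$, $|x|=\sum_i|x_i|$ and $\|x\|=\max_i|x_i|$, and $\one$ is the vector of ones. Inequalities, logarithms and the maximum $x\vee1$ are taken componentwise. For $x,y\in\N^d$ we set $x!=\prod_i x_i!$, and $(x)_y=x!/(x-y)!$ if $x\ge y$, with $(x)_y=0$ otherwise. For $Z\subset\{1,\dots,d\}$, $x_Z$ is the restriction of $x$ to $Z$. We identify $\N^Z$ with the vectors of $\N^d$ that vanish outside $Z$. The integral of $f$ against a measure $\pi$ is $\pi(f)$.

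A set $U\subset\N^Z$ is an \emph{up-set} if $U+\N^Z\subset U$, and a \emph{down-set} if its complement is an up-set. Dickson's lemma \cite{Dickson} states that every subset of $\N^Z$ has finitely many minimal elements. It follows that a nondecreasing function attains its minimum on every nonempty subset of $\N^Z$, and that every decreasing sequence of down-sets is eventually constant.

Standard facts on Markov chains are used as in \cite{Norris}.

\section{Reaction networks and stochastic dynamics}\label{sec:model}

\subsection{Reaction networks}

\begin{defn}
A \emph{reaction network} $\Net$ with species $S_1,\dots,S_d$ is a finite set of \emph{reactions} $y\to y'$, where the \emph{source} $y$ and the \emph{product} $y'$ are distinct elements of $\N^d$. Sources and products are called \emph{complexes}, and $y$ is also written $\sum_iy_iS_i$.
\end{defn}

The union of two networks has the species and the reactions of both. The two networks may share any of their species. The reactions $0\to S_i$ and $S_i\to0$ are the \emph{inflow} and the \emph{outflow} of $S_i$.

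\begin{defn}
A network is
\begin{enumerate}[label=(\roman*)]
\item \emph{reversible} if it contains $y'\to y$ whenever it contains $y\to y'$;
\item \emph{weakly reversible} if every reaction lies on a directed cycle of reactions;
\item \emph{binary} if $|y|\le2$ for every complex $y$;
\item \emph{endotactic} if, for every $v\in\R^d$ and every reaction $y\to y'$ with $v\cdot y'>v\cdot y$, there is a reaction $\tilde y\to\tilde y'$ with $v\cdot\tilde y'<v\cdot\tilde y$ and $v\cdot\tilde y>v\cdot y$.
\end{enumerate}
An endotactic network is \emph{strongly endotactic} if $\tilde y$ can always be chosen to maximize $v\cdot\tilde y$ among all sources.
\end{defn}

\subsection{Stochastic model}

We consider the minimal continuous time Markov chain $X$ on $\N^d$ with generator
\[
\A f(x)=\sum_{y\to y'\in\Net}\kappa_{y\to y'}(x)\,(x)_y\,\bigl(f(x+y'-y)-f(x)\bigr).
\]
The kinetics is \emph{mass action} if each $\kappa_{y\to y'}$ is a positive constant. It is \emph{variable-$\kappa$} if each $\kappa_{y\to y'}$ is a function bounded above and below by positive constants.

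Without weak reversibility some states may lie outside the closed communicating classes. We therefore use the following form of positive recurrence, in which absorbing states count as positive recurrent.

\begin{defn}
The chain $X$ is \emph{stable} if, from every initial state, it is non-explosive and almost surely reaches a positive recurrent state.
\end{defn}

In particular, every closed communicating class of a stable chain is positive recurrent.

\section{Main result}\label{sec:main}

Given a vector of weights $w\in\R^d_{\ge0}$, we always write $Z=\{i:w_i=0\}$. One should think of a state in which $S_i$ has about $T^{w_i}$ molecules, with $T$ large. Species outside $Z$ are then abundant, and only those in $Z$ can be missing when a reaction needs them.

\begin{defn}\label{def:rec}
A \emph{$w$-path} is a sequence $x_0,\dots,x_k$ in $\Z^d$, $k\ge0$, together with reactions $y_j\to y_j'$ such that, for $0\le j<k$,
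\[
x_{j+1}=x_j-y_j+y_j',\qquad (x_j-y_j)_Z\ge0,\qquad w\cdot(x_j-y_j)\le0 .
\]
It is \emph{strict} if the last inequality is always strict. A reaction $y\to y'$ is \emph{$w$-recoverable} if at least one of the following holds:
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} some $w$-path from $y'$ ends at a point $x$ with $x_Z\ge y_Z$ and $w\cdot x\le w\cdot y$;
\item\label{R2} $w\cdot x$ is unbounded below as $x$ ranges over the endpoints of the $w$-paths from $y'$ and of the strict $w$-paths from $y$.
\end{enumerate}
A network is \emph{recoverable} if each of its reactions is $w$-recoverable for every $w\in\N^d$.
\end{defn}

Along a $w$-path the coordinates outside $Z$ may become negative, since abundant molecules can be borrowed. Condition \ref{R1} says that the reaction can be undone, and \ref{R2} that it can be overwhelmed. A directed path of complexes is a $w$-path with $x_j=y_j$, so weakly reversible networks are recoverable. A union of recoverable networks is recoverable, as one sees by restricting $w$ to the species of each part. This restriction may vanish, which is why $w=0$ is included in the definition.

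\begin{thm}\label{thm:main}
For a reaction network $\Net$ the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\Net$ is recoverable.
\item For every recoverable network $\Net'$, the chain associated with $\Net\cup\Net'$ is stable under every variable-$\kappa$ kinetics.
\item For every reversible network $\Net'$, the chain associated with $\Net\cup\Net'$ is stable under every mass action kinetics.
\end{enumerate}
\end{thm}

For a network on its own, the weight $w=0$ is not needed.

\begin{thm}\label{thm:suff}
Suppose that every reaction of $\Net$ is $w$-recoverable for every nonzero $w\in\N^d$. Then $X$ is stable under every variable-$\kappa$ kinetics. Moreover, $e^{|x|}$ is integrable under the stationary distribution of each closed communicating class.
\end{thm}

\begin{thm}\label{thm:classes}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Every recoverable network is endotactic.
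\item A binary network that contains the inflow of each of its species is recoverable if and only if it is endotactic.
\item Let $\Net$ be a union of weakly reversible networks, binary endotactic networks, some inflows, and the outflows of all species. Then Theorem~\ref{thm:suff} applies to $\Net$.
\end{enumerate}
\end{thm}

Part (iii) describes systems in a flow reactor or a growing cell. Earlier results of this type, for one linkage class or for strongly endotactic networks, are in \cite{AK,ACKN}.

\begin{example}
The network \eqref{eq:example} is recoverable. Only its last two reactions need checking. Suppose that $w_A=0$. Then $2A,\,A,\,A+B$ and $A,\,A+B,\,2A$ are $w$-paths, in which $0\to B$ occurs with one $A$ unused. So both reactions satisfy \ref{R1}. Suppose that $w_A>0$. Then $2A\to A$ satisfies \ref{R1} with the empty path, and $A+B\to2A$ satisfies \ref{R2} through the path $2A,\,A,\,0,\,-A,\dots$. Hence \eqref{eq:example} can be coupled to any weakly reversible network, of any molecularity, and the result is stable.\hfill$\triangle$
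\end{example}

\begin{example}\label{ex:binary}
Consider the binary network
\[
A+B\rightleftharpoons C+P,\qquad C\to A+B,\qquad 2A\to C,\qquad 2B\to C .
\]
Its complexes lie in the simplex with vertices $2A,2B,C,C+P$, and every proper face of this simplex contains the source of a reaction that leaves the face. The network is therefore strongly endotactic. However, from the state $A+B$ the last two reactions can never occur. The quantity $x_A+x_P$ is then preserved by the reversible pair and increased by $C\to A+B$, so it tends to infinity. Correspondingly, $C\to A+B$ is not $w$-recoverable when only $P$ has positive weight.\hfill$\triangle$
\end{example}

We note two limits of these results. First, a network that is not recoverable may still be stable on its own, as $A\to0$ is. Second, Definition~\ref{def:rec} involves infinitely many $w$. For each fixed $w$, the $w$-paths are the runs of a Petri net whose places are $x_Z$ and a constant minus $w\cdot x$, so \ref{R1} and \ref{R2} can be decided by the algorithm of Karp and Miller \cite{KM}. We do not give an algorithm that treats all $w$ at once for a general network.

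Here is the idea behind the proofs. Suppose that the abundant species have counts $T^{w_i}$, and that the event $\{X_Z\ge z\}$ has probability $T^{-s(z)}$. The average rate at which $y\to y'$ occurs on this event is then $T^{w\cdot y-s(z)}$. Recoverability says that, whatever $s$ is, the most frequent transitions that change $w\cdot x-s(x_Z)$ all lower it. This cannot happen in a stationary regime, so the chain spends almost no time at large states. If recoverability fails for some $w$ and $s$, we build a reversible network that forces the chain into the corresponding regime.

\section{Heights}\label{sec:heights}

\subsection{Definitions}

\begin{defn}
Let $w\in\R^d_{\ge0}$. A \emph{$w$-height} is a function
\[
H(x)=w\cdot x-s(x_Z),\qquad x\in\Z^d,\ x_Z\ge0,
\]
where $s\colon\N^Z\to\R$ is bounded and nondecreasing. A \emph{step} is a pair $(y\to y',u)$ consisting of a reaction and a \emph{stock} $u\in\N^Z$. Its \emph{order} is $H(y+u)$ and its \emph{increment} is $H(y'+u)-H(y+u)$. The step is \emph{ascending}, \emph{neutral} or \emph{descending} according as its increment is positive, zero or negative.
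\end{defn}

An occurrence of $y\to y'$ at $x$ corresponds to the step with stock $(x-y)_Z$. It changes $H$ by the increment of that step, and the order of that step is
\begin{equation}\label{eq:order}
w\cdot y-s(x_Z)=H(x)-w\cdot(x-y).
\end{equation}
By Dickson's lemma, every nonempty set of steps contains a step of largest order.

\begin{defn}
A $w$-height is an \emph{obstruction} for a step if that step is ascending and has order zero, and no step of positive order is descending.
\end{defn}

\subsection{Heights along paths}

\begin{lem}\label{lem:path}
Let $H$ be a $w$-height for which no step of positive order is descending, and let $u\in\N^Z$. Let $x_0,\dots,x_k$ be a $w$-path with $H(x_0+u)>0$, or a strict $w$-path with $H(x_0+u)\ge0$. Then $H(x_j+u)$ is nondecreasing in $j$.
\end{lem}
\begin{proof}
By \eqref{eq:order}, the step taken at $x_j+u$ has order $H(x_j+u)-w\cdot(x_j-y_j)$. By induction on $j$ this is positive, so the step is not descending.
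\end{proof}

\begin{lem}\label{lem:obstruction}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If a $w$-height is an obstruction for a step $(y\to y',u)$, then $y\to y'$ is not $w$-recoverable.
\item If $w\in\N^d$ and $y\to y'$ is not $w$-recoverable, then some integer valued $w$-height is an obstruction for $(y\to y',0)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $E'$ be the set of endpoints of the $w$-paths from $y'$, and $E$ that of the strict $w$-paths from $y$.

(i) By Lemma~\ref{lem:path}, $H(x+u)\ge0$ on $E\cup E'$. Hence $w\cdot x\ge\inf s$ there, and \ref{R2} fails. For $x\in E'$ we have $H(x+u)>0=H(y+u)$. Since $s$ is nondecreasing, \ref{R1} fails too.

(ii) Take an integer $K$ larger than the weight $w\cdot\tilde y$ of every complex $\tilde y$, and set
\begin{equation}\label{eq:canonical}
s(z)=\min\Bigl(\{K\}\cup\{w\cdot x-1:x\in E',\,x_Z\ge z\}\cup\{w\cdot x:x\in E,\,x_Z\ge z\}\Bigr).
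\end{equation}
This function is nondecreasing, and it is bounded because \ref{R2} fails.

Suppose that $(\tilde y\to\tilde y',u)$ has positive order. The minimum defining $s(\tilde y_Z+u)$ is then attained at some $x\in E'$ with $w\cdot x\le w\cdot\tilde y$, or at some $x\in E$ with $w\cdot x<w\cdot\tilde y$. In both cases the path to $x$ can be extended by $\tilde y\to\tilde y'$. Therefore $s(\tilde y'_Z+u)\le s(\tilde y_Z+u)+w\cdot(\tilde y'-\tilde y)$, and the step is not descending.

The empty paths give $H(y')\ge1$ and $H(y)\ge0$. Suppose that $H(y)>0$. Since \ref{R1} fails, there is then $x\in E$ with $x_Z\ge y_Z$ and $w\cdot x<w\cdot y$. The reactions of the path from $y$ to $x$ can be repeated indefinitely, which gives \ref{R2}. Hence $H(y)=0$.
\end{proof}

\subsection{Real weights}

Recoverability is defined with integer weights, but Section~\ref{sec:rec} needs all real weights. The next lemma allows us to pass from one to the other.

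\begin{lem}\label{lem:finite}
Let $H$ be a $w$-height for which every step of positive order is neutral. Join $y_Z+u$ to $y'_Z+u$ by an edge for each such step $(y\to y',u)$. Then $s$ takes finitely many values on each connected component of the resulting graph on $\N^Z$.
\end{lem}
\begin{proof}
Let $\Omega=(\N\cup\{\infty\})^Z$, a countable compact space. Being bounded and nondecreasing, $s$ extends continuously to $\Omega$. For each reaction, the stocks giving positive order form a down-set. By Dickson's lemma its closure $O_{y\to y'}$ in $\Omega$ is open. By continuity, $g=s$ satisfies
\begin{equation}\label{eq:cocycle}
g(y'_Z+u)-g(y_Z+u)=w\cdot(y'-y)\qquad\text{for all }y\to y'\in\Net,\ u\in O_{y\to y'} .
\end{equation}
It suffices to find a locally constant solution $g$ of \eqref{eq:cocycle}. Indeed, $g$ then takes finitely many values, and $s-g$ is constant on each component.

Let $\Omega_k$ be the closed set of points with at least $k$ infinite coordinates. By downward induction on $k$ we find a locally constant $g$ satisfying \eqref{eq:cocycle} for $u\in\Omega_k$. For $k>|Z|$ take $g=0$. Suppose that $g$ works for $k+1$. The set of $u\in\Omega_k$ at which \eqref{eq:cocycle} fails is compact and misses $\Omega_{k+1}$. It is finite, because the points of $\Omega_k\setminus\Omega_{k+1}$ are isolated in $\Omega_k$.

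The function $e=s-g$ is continuous and has countable range. So we can choose a step function $\psi$ on $\R$, with no jump in that range, such that $\psi\circ e=e$ at the finitely many points $y_Z+u$ and $y'_Z+u$ involved in the failures. The function $g+\psi\circ e$ is locally constant. It satisfies the equations that failed, since it equals $s$ at both of their points. It satisfies those that held, since $e$ has the same value at both of their points.
\end{proof}

\begin{lem}\label{lem:key}
Assume the hypothesis of Theorem~\ref{thm:suff}. Let $w\in\R^d_{\ge0}$ be nonzero and let $H$ be a $w$-height. Then for each ascending step there is a descending step of strictly larger order.
\end{lem}
\begin{proof}
Suppose not, and let $(y\to y',u)$ be an ascending step of largest order. After adding a constant to $s$, this order is zero and all steps of positive order are neutral. Let $B$ be the union of the components of $y_Z+u$ and $y'_Z+u$ in Lemma~\ref{lem:finite}. With $K$ larger than $\sup s$ and than the weight of every complex, put
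\[
\tilde s(z)=\min\bigl(\{K\}\cup\{s(z'):z'\in B,\ z'\ge z\}\bigr).
\]
Then $\tilde s$ is nondecreasing, takes finitely many values, and agrees with $s$ on $B$.

If $(y_1\to y_1',u_1)$ has positive order for $\tilde s$, then $\tilde s(y_{1,Z}+u_1)=s(y_{1,Z}+u_2)$ for some $u_2\ge u_1$ with $y_{1,Z}+u_2\in B$. The step with stock $u_2$ has positive order for $s$, so it is neutral and ends in $B$. Thus
\[
\tilde s(y'_{1,Z}+u_1)\le s(y'_{1,Z}+u_2)=\tilde s(y_{1,Z}+u_1)+w\cdot(y_1'-y_1).
\]
This shows that $\tilde s$ defines an obstruction for $(y\to y',u)$.

Now fix $Z$ and the level sets of $\tilde s$, and regard the positive weights and the values of $\tilde s$ as unknowns. Require that the weights be positive, that the values keep their ordering, and that every order and every increment keep its sign. These are finitely many homogeneous linear equations and strict inequalities with integer coefficients. They have a real solution, hence an integer one. By Lemma~\ref{lem:obstruction}(i), this contradicts the hypothesis.
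\end{proof}

\section{Heights and positive recurrence}\label{sec:rec}

In this section we assume the hypothesis of Theorem~\ref{thm:suff} and fix a variable-$\kappa$ kinetics. Let $m$ be the largest value of $|y|$ over the complexes. Let $\Cov(x)$ be the down-set of all states that lie below some state reachable from $x$. We fix $x_0\in\N^d$ and put
\[
\Gamma=\{x:\ x\text{ is reachable from }x_0\text{ and }\Cov(x)=\Cov(x_0)\}.
\]
Theorem~\ref{thm:suff} will follow from the next estimate.

\begin{prop}\label{prop:moment}
There is $C<\infty$ such that $\pi(e^{|x|})\le C$ for every finitely supported measure $\pi$ on $\Gamma$ that has mass at most one and satisfies
\begin{equation}\label{eq:dynkin}
\pi(\A f)\ge-f(x_0)\qquad\text{for all }f\colon\N^d\to[0,\infty).
\end{equation}
\end{prop}

We need two lemmas. The first treats measures for which the orders of magnitude of all counts are nearly fixed.

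\begin{lem}\label{lem:local}
For each nonzero $w\in[0,1]^d$ there is $\varepsilon(w)\in(0,1)$ with the following property. Let $T\ge1/\varepsilon(w)$, let $\beta\in[1,2]$, and let $\nu$ be a probability measure on the states $x\in\Gamma$ with
\begin{equation}\label{eq:fit}
\|\log_T(x\vee1)-w\|<\varepsilon(w).
\end{equation}
Then there is a $w$-height $H$, with $s\ge0$, such that
\begin{equation}\label{eq:local}
\sum_x\nu(x)\,e^{-\beta w\cdot x}\,\A e^{\beta H}(x)\le-T^{-1/\varepsilon(w)} .
\end{equation}
\end{lem}
\begin{proof}
Suppose that for each $n\ge2$ the choice $\varepsilon(w)=1/n$ fails, with data $T_n,\beta_n,\nu_n$. Uniformly on the support of $\nu_n$, the rate of $y\to y'$ is $T_n^{w\cdot y+o(1)}$ if $x_Z\ge y_Z$, and zero otherwise. Passing to a subsequence, we may assume that
\[
\sigma(z)=-\lim_{n\to\infty}\log_{T_n}\nu_n(x_Z\ge z)\in[0,\infty]
\]
exists for all $z\in\N^Z$. The function $\sigma$ is nondecreasing and $\sigma(0)=0$. An up-set $U$ has finitely many minimal elements, so
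\begin{equation}\label{eq:upset}
-\lim_{n\to\infty}\log_{T_n}\nu_n(x_Z\in U)=\min_U\sigma ,
\end{equation}
where the minimum of the empty set is $\infty$.

We first show that some step starts at a point $z$ with $\sigma(z)<\infty$ and changes the value of $w\cdot x-\sigma(x_Z)$. Otherwise this quantity is conserved from every state at which it is finite. By \eqref{eq:upset} applied to $\{\sigma>0\}$, for large $n$ the support of $\nu_n$ contains a state $x_n$ with $\sigma(x_{n,Z})=0$. Since $x_n\in\Gamma$, some $x'\ge x_0$ is reachable from $x_n$. Hence $\sigma(x_{0,Z})\le\sigma(x'_Z)<\infty$. As $x_n$ is reachable from $x_0$, we get $w\cdot x_n\le w\cdot x_0$. This is impossible, because \eqref{eq:fit} gives $w\cdot x_n\to\infty$.

Let such a step go from $z$ to $z'$. Choose $K>\sigma(z)+m$, with $K\ge\sigma(z')$ if $\sigma(z')$ is finite. Let $H$ be the $w$-height defined by $s=\min\{\sigma,K\}$. Our step is not neutral for $H$, and its order exceeds $m-K$. Let $\theta>m-K$ be the largest order of a step that is not neutral. By Lemma~\ref{lem:key}, applied to an ascending step of largest order if there is one, there is $\gamma>0$ such that every ascending step has order at most $\theta-\gamma$. Decreasing $\gamma$, we also find a step $(y_1\to y_1',u_1)$ of order $\theta$ with increment at most $-\gamma$.

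In the sum \eqref{eq:local}, a reaction with increment $\Delta$ at $x$ contributes $\nu_n(x)$ times its rate times
\[
e^{-\beta_ns(x_Z)}(e^{\beta_n\Delta}-1)\le e^{2m}.
\]
The reaction $y\to y'$ can have $\Delta>0$ only on the up-set $\{s\ge w\cdot y-\theta+\gamma\}$. By \eqref{eq:upset} and $\sigma\ge s$, the positive contributions add up to at most $T_n^{\theta-\gamma+o(1)}$.

Let $z_1=y_{1,Z}+u_1$. We have $s(z_1)=w\cdot y_1-\theta<K$, so $s(z_1)=\sigma(z_1)$. By \eqref{eq:upset} applied to $\{\sigma>\sigma(z_1)\}$, the set
\[
\{x:\ x_Z\ge z_1,\ \sigma(x_Z)=\sigma(z_1)\}
\]
has $\nu_n$-measure $T_n^{-s(z_1)+o(1)}$. On this set $y_1\to y_1'$ has increment at most $-\gamma$, because $s$ is nondecreasing. Its contribution is therefore at most $-T_n^{\theta+o(1)}$. Thus \eqref{eq:local} holds for large $n$, a contradiction.
\end{proof}

The second lemma reduces general measures to those of Lemma~\ref{lem:local}. It assumes no regularity of $\varepsilon(\cdot)$.

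Let $I$ be a finite set and let $\varepsilon$ be a positive function on $[0,1]^I$. A \emph{family} is a finite set $\W\subset[0,1]^I$ with a \emph{penalty} $b_w(T)$ for each $w\in\W$. The penalty is a finite, possibly empty, sum of powers $T^q$ with $0<q<\|w\|$. A vector $p$ \emph{selects} $w\in\W$ if there are $T_n\to\infty$ and $x_n\in\N^I$ with $\log_{T_n}(x_n\vee1)\to p$ and
\begin{equation}\label{eq:select}
w\cdot x_n-b_w(T_n)\ge v\cdot x_n-b_v(T_n)-(\log T_n)^2\qquad\text{for all }v\in\W .
\end{equation}
The family is \emph{accurate} on $J\subset[0,\infty)$ if $\|w-p\|<\varepsilon(w)$ whenever $p$ selects $w$ and $\|p\|\in J$.

\begin{lem}\label{lem:select}
Let $t\in[0,1]$.
\begin{enumerate}[label=(\roman*)]
\item If $I\neq\emptyset$, there is a family that contains $t\one$, has $\|w\|=t$ for all its members, and is accurate on a neighborhood of $t$.
\item There is a family in $[0,t]^I$ that is accurate on $[0,t]$.
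\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $r=|I|$. The case $r=0$ is trivial.

(i) For $t=0$ take $\{0\}$. Let $t>0$ and put $q_{r+1}=0$. For $k=r,r-1,\dots,1$ proceed as follows. For each $S\subset I$ with $|S|=k$, use (ii) to choose a family $\W_S\subset[0,q_{k+1}]^{I\setminus S}$ that is accurate on $[0,q_{k+1}]$ for the function $v\mapsto\varepsilon(t\one_S,v)$. Then choose $q_k\in(q_{k+1},t)$ with $t-q_k<\varepsilon(t\one_S,v)$ for all these $S$ and all $v\in\W_S$. Our family consists of all the vectors $w=(t\one_S,v)$, with penalties
\[
b_w(T)=\sum_{j=2}^{|S|}T^{q_j}+b_v(T).
\]

Suppose that $p$ selects $w=(t\one_S,v)$, where $|S|=k$, and that $\bigl|\|p\|-t\bigr|<t-q_1$. If $p_j>q_{k+1}$ for some $j\notin S$, then replacing $w$ by $t\one$ gains at least $(t-q_{k+1})x_{n,j}$ and costs $O(T_n^{q_{k+1}})$. This violates \eqref{eq:select}. Hence $p_j\le q_{k+1}$ for $j\notin S$.

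Next, $p_i\ge q_k$ for $i\in S$. For $k=1$ this follows from $\|p\|>q_1>q_2$. If $k\ge2$ and $p_i<q_k$, then replacing $w$ by any member built on $S\setminus\{i\}$ saves $T_n^{q_k}$ and costs $o(T_n^{q_k})$, again violating \eqref{eq:select}. So $|p_i-t|\le t-q_k<\varepsilon(w)$ on $S$. Finally $p_{I\setminus S}$ selects $v$ in $\W_S$, which gives the required bound outside $S$.

(ii) For each $\tau\in[0,1]$ take a family as in (i), and an interval $J_\tau\ni\tau$, open in $[0,\infty)$, on which it is accurate. Shrink $J_\tau$ so that it lies above all exponents in the penalties of that family. There are points
\[
0=t_0<c_1<t_1<\dots<c_l<t_l=t\qquad\text{with }c_j\in J_{t_{j-1}}\cap J_{t_j}.
\]
To see this, let $\tau$ be the supremum of the endpoints in $[0,t]$ of such chains. A chain ending in $J_\tau$ below $\tau$ extends to $\tau$, and a chain ending at $\tau$ extends to any larger point of $J_\tau\cap[0,1]$. So $\tau=t$ and it is attained.

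Take the union of the families for $t_0,\dots,t_l$, adding $T^{c_j}$ to the penalties of the $j$th family for $j\ge1$. Let $p$, with $\|p\|\le t$, select a member of the $j$th family. Comparison with the member $0$ gives $\|p\|\ge c_j$ if $j\ge1$. Comparison with $t_{j+1}\one$, whose penalty is $O(T^{c_{j+1}})$, gives $\|p\|\le c_{j+1}$ if $j<l$. Hence $\|p\|\in J_{t_j}$, where the $j$th family is accurate.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:moment}]
Apply Lemma~\ref{lem:select}(i) with $t=1$ to the function $\varepsilon$ of Lemma~\ref{lem:local}, extended by $\varepsilon(0)=1$. Let $\W$ be the resulting family. For $T\in\{2,4,8,\dots\}$ and $w\in\W$ set
\[
\ell_{T,w}(x)=\beta_T\bigl(w\cdot x-b_w(T)\bigr)-c_T,
\]
where $\beta_T=2-1/\log_2T$, $c_2=0$ and $c_{2T}=c_T+2T(\beta_{2T}-\beta_T)$. Then $c_T\ge T/(\log_2T)^2$ for $T\ge4$. Since $w\cdot x\le|x|$,
\begin{align}
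\ell_{2T,\one}(x)-\ell_{T,w}(x)&\ge(\beta_{2T}-\beta_T)(|x|-2T)-2b_\one(2T),\label{eq:up}\\
\ell_{T/2,\one}(x)-\ell_{T,w}(x)&\ge(\beta_T-\beta_{T/2})(T-|x|)-2b_\one(T/2)\qquad(T\ge4).\label{eq:down}
\end{align}

Say that $x$ \emph{fits} $(T,w)$ if \eqref{eq:fit} holds. Let $T$ be large and suppose that $x$ does not fit. Then one of the functions $\ell_{2T,\one}$, $\ell_{T/2,\one}$ and $\ell_{T,v}$, $v\in\W$, exceeds $\ell_{T,w}$ at $x$ by at least $\frac12\log^2(T+|x|)$. This follows from \eqref{eq:up} if $|x|>4T$, from \eqref{eq:down} if $|x|<T/2$, and from the accuracy of $\W$ at $1$ in the remaining range.

Given a nonzero $\pi$, choose $(T,w)$ to maximize $\pi(e^{\ell_{T,w}})$ and call the maximum $M$. It exists because $\pi$ has finite support and $c_T\to\infty$. Since $\ell_{2,\one}(x)-|x|$ is constant, it suffices to bound $M$. We claim that there is $T_0$, independent of $\pi$, such that $T\le T_0$ or $M\le1$.

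Suppose that $T$ is large and $M>1$. By the comparison above and the maximality of $M$,
\begin{equation}\label{eq:misfit}
\sum_{x\text{ does not fit}}\pi(x)(1+|x|)^me^{\ell_{T,w}(x)}\le M\eta(T),
\end{equation}
where $\eta$ does not depend on $\pi$ and decays faster than every power of $T$. In particular, the measure $e^{\ell_{T,w}}\pi$ gives mass at least $M/2$ to the states that fit. Let $\nu$ be its normalized restriction to these states, and let $H$ be given by Lemma~\ref{lem:local} with $\beta=\beta_T$. The function $f=\exp(\beta_T(H-b_w(T))-c_T)$ satisfies $f\le e^{\ell_{T,w}}$, because $s\ge0$. Hence $|\A f|\le C_1(1+|x|)^me^{\ell_{T,w}}$, where $C_1$ depends only on the network and its kinetics. Now \eqref{eq:dynkin}, \eqref{eq:local} and \eqref{eq:misfit} give
\[
-e^{2|x_0|-c_T}\le\pi(\A f)\le M\Bigl(-\tfrac12T^{-1/\varepsilon(w)}+C_1\eta(T)\Bigr).
\]
As $\W$ is finite and $M>1$, this fails for large $T$. The claim follows.

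If $T\le T_0$, then \eqref{eq:up} shows that $e^{\ell_{T,w}}\le C_2+\frac12e^{\ell_{2T,\one}}$, with $C_2$ independent of $\pi$. Hence $M\le C_2+M/2$. In all cases $M\le\max\{1,2C_2\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:suff}]
Start $X$ at $x_0$, and let $\zeta_n$ be its exit time from the finite set $\Gamma\cap\{|x|\le n\}$. By Dynkin's formula, for $t\ge1$ the measure
\[
\pi(x)=\frac1t\,E\int_0^{t\wedge\zeta_n}1_{\{X(r)=x\}}\,dr
\]
satisfies \eqref{eq:dynkin}. Letting $n\to\infty$ and writing $\zeta=\lim\zeta_n$, Proposition~\ref{prop:moment} gives
\begin{equation}\label{eq:average}
E\int_0^{t\wedge\zeta}e^{|X(r)|}\,dr\le Ct,\qquad t\ge1 .
\end{equation}
The rates grow polynomially, so the expected number of jumps before $t\wedge\zeta$ is finite. Thus $X$ does not explode while it stays in $\Gamma$. By Fatou's lemma, almost surely on the event that $X$ never leaves $\Gamma$,
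\begin{equation}\label{eq:liminf}
\liminf_{t\to\infty}\frac1t\int_0^te^{|X(r)|}\,dr<\infty .
\end{equation}

The chain leaves $\Gamma$ exactly when $\Cov(X)$ changes. Along any trajectory these down-sets decrease, so they change only finitely often. Since $x_0$ was arbitrary, we may apply the strong Markov property at the times of change. We conclude that $X$ is non-explosive and that \eqref{eq:liminf} holds almost surely.

By \eqref{eq:liminf}, there is almost surely a state whose occupation time has positive upper density. Almost surely no transient or null recurrent state has this property. So $X$ is stable. If $x_0$ lies in a closed communicating class, then $\zeta=\infty$, and \eqref{eq:average} and the ergodic theorem give the last assertion.
\end{proof}

\section{Heights and transience}\label{sec:trans}

This section is devoted to the converse.

\begin{thm}\label{thm:nec}
If $\Net$ is not recoverable, then there are a reversible network $\Net'$, mass action rate constants for $\Net\cup\Net'$, and an initial state from which, with positive probability, $|X|$ tends to infinity along the jumps of the chain.
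\end{thm}

\subsection{Construction of the reversible network}

\begin{lem}\label{lem:base}
If $\Net$ is not recoverable, then there are a reversible network $\G$, integer weights $w$, an integer valued $w$-height $H$ for $\Net\cup\G$, and a reaction $y_*\to y_*'$ of $\Net$ outside $\G$, such that:
\begin{enumerate}[label=(\roman*)]
\item $H(y_*)=0<H(y_*')$;
\item every step of positive order belongs to a reaction of $\G$ and is neutral;
\item $\G$ contains $0\rightleftharpoons Q+R$, where $Q$ and $R$ are species that occur in no other reaction, $w_Q=0$ and $H(Q)\le0$;
\item $\omega=w_R$ is at least $2$, is a proper multiple of every other positive weight, and is at least the weight of every complex.
\end{enumerate}
\end{lem}
\begin{proof}
Fix $w\in\N^d$ for which some reaction is not $w$-recoverable. By Lemma~\ref{lem:obstruction}(ii), there are a reaction $y_*\to y_*'$ and an integer valued obstruction $H$ for $(y_*\to y_*',0)$. Choose the pair so that $\G_0=\{y\to y'\in\Net:H(y)>0\}$ has as few elements as possible.

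Every $y\to y'\in\G_0$ satisfies \ref{R1}. Indeed, $H(y')\ge H(y)\ge1$, so Lemma~\ref{lem:path} gives $s(x_Z)\le w\cdot x-1$ at the endpoint of every $w$-path from $y$ or $y'$. In particular \ref{R2} fails. If \ref{R1} failed too, then \eqref{eq:canonical} with $K\ge\sup s$ would give an obstruction $H_1\le H$ for $(y\to y',0)$. Since $H_1(y)=0$, this contradicts minimality.

Let $y\to y'\in\G_0$ and $u\in\N^Z$. If $H(y+u)>0$, then $H(y'+u)\ge H(y+u)$, because $H$ is an obstruction. If $H(y'+u)>0$, then \ref{R1} and Lemma~\ref{lem:path} give $H(y+u)\ge H(y'+u)$. So the two values are equal as soon as one is positive. Let $\G$ consist of the reactions of $\G_0$ and their reverses. All their sources have positive height, so $y_*\to y_*'\notin\G$. Since $H(y+u)\le H(y)$ for every $y$ and $u$, statement (ii) holds.

Finally, add $0\rightleftharpoons Q+R$ to $\G$, with $w_Q=0$ and $w_R=\omega$. Take $\omega$ as in (iv), and larger than $w\cdot y+\sup|s|$ for every old complex $y$. Replace $s$ by $s+\omega\min\{x_Q,2\}$. A step of positive order now has no $Q$ in its stock, and the new steps with no $Q$ in their stock are neutral. Hence (i) and (ii) persist, and (iii) holds.
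\end{proof}

We call the reactions of $\Net\cup\G$ the \emph{base reactions}, and let $m$ bound $|y|$ for their complexes. From now on $Z$ includes $Q$, and $I$ is the set of species of positive weight other than $R$. Let $\M$ consist of $Q$ and of all vectors $y+u$, where $y$ is the source of a base reaction and $u$ is a minimal stock with $H(y+u)\le0$. The set $\M$ is finite and contains $y_*$. Its members have height at most $0$ and weight at most $\omega$.

Let $\delta>0$ be small and put $a=\delta^2$. We give $y_*\to y_*'$ the rate constant $\delta$. A reaction $y\to y'$ of $\G$ receives the constant $a^{m+2+|y'_Z|}$, and every other base reaction receives $a^{m+2}$. We introduce one more species $D$, which has no weight and is not counted in $Z$. The network $\Net'$ consists of $\G$ and the following pairs.
\begin{center}
\begin{tabular}{llcc}
reactions & & forward constant & backward constant\\ \hline
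$y_*\rightleftharpoons D+4R$ & & $1$ & $1$\\
$y\rightleftharpoons D+4R$ & $y\in\M\setminus\{y_*\}$ & $a^{m+1}$ & $a$\\
$D+8R\rightleftharpoons D+8R+S_i$ & $i\in Z$ & $a$ & $1$\\
$8R\rightleftharpoons 7R+(\omega/w_i)S_i$ & $i\in I$ & $1$ & $1$
\end{tabular}
\end{center}
In the first two rows we call the forward reactions \emph{triggers} and the backward reactions \emph{releases}. The third row consists of \emph{cleaning} reactions and the fourth of \emph{buffer} reactions.

The intended behavior is as follows. The buffer reactions hold the abundant species at the counts $T^{w_i}$. After a trigger, the cleaning reactions remove the species in $Z$, and a release then presents $y_*$ to the base network. If $y_*\to y_*'$ occurs, the height increases. Another trigger usually follows before any descending step.

\subsection{Escape to infinity}

On states with $x_D=1$ we redefine $H(x)=w\cdot x-4\omega$. Call an occurrence of a base reaction at a state with $x_D=0$ \emph{fast} if its step has positive order, and \emph{slow} otherwise. The following facts are consequences of the construction.
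\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} Fast, cleaning and buffer reactions preserve $H$. A trigger at $x_D=0$ does not lower $H$. The release of $y_*$ at a state with $x_Z=0$ preserves $H$. All increments of $H$ are bounded by a constant independent of $\delta$.
\item\label{P2} For small $\delta$, the total rate of slow reactions is at most $2\delta$ times the total rate of triggers.
\end{enumerate}
For \ref{P2}, note that if a reaction with source $y$ is slow at $x$, then $x\ge y+u$ for some $y+u\in\M$, and $(x)_{y+u}\ge(x)_y$.

The abundant counts fluctuate, so we need exit probabilities to be insensitive to small changes in the rates.

\begin{lem}\label{lem:perturb}
Consider a Markov chain with rates $q$ on a set of $n$ states and finitely many absorbing exits, such that an exit can be reached from every state. Let $Y$ be a jump process on the same space, with the same initial state, whose predictable intensities lie between $e^{-\eta}q$ and $e^\eta q$. For every set of exits, the two probabilities of absorption in that set differ by a factor of at most $e^{2n\eta}$.
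\end{lem}
\begin{proof}
For a Markov chain, the absorption probability is a ratio of two sums of products of $n$ rates \cite[Chapter~6, Lemma~3.3]{FW}. This proves the claim when $Y$ is a Markov chain.

In general, choose Markov rates in the allowed range that maximize $\sum_zh(z)$, where $h(z)$ is the absorption probability from $z$. Then $h$ is superharmonic for every allowed choice of rates. Otherwise, changing the rates at one state would make $h$ subharmonic, strictly so at that state, and would increase the sum. Hence $h(Y)$ is a supermartingale, which gives the upper bound. The lower bound follows in the same way by minimizing, since $Y$ is absorbed almost surely.
\end{proof}

Define $T=T(x)=(H(x)/\omega)^{1/\omega}$, and $\xi_i=x_i-T^{w_i}$ for $i\in I$. Call a state \emph{ready} if
\[
x_D=1,\qquad |x_Z|\le3\log^4T,\qquad|\xi_i|\le T^{w_i-1/4}\quad\text{for all }i\in I .
\]

\begin{lem}\label{lem:stage}
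Let $\delta$ be sufficiently small. From a ready state with $T=T_0$ sufficiently large, the chain reaches a ready state with $T\ge4T_0$, before $T$ falls below $T_0/2$, with probability at least $1-1/T_0$.
\end{lem}
\begin{proof}
Put $L=\log T_0$, and call a quantity \emph{negligible} if it decays faster than every power of $T_0$. Constants denoted by $C$ do not depend on $\delta$. Those denoted by $c$, or implicit in $O(\cdot)$, may depend on it.

A \emph{cycle} consists of a \emph{cleaning phase}, in which $x_D=1$, and the following \emph{working phase}, in which $x_D=0$. We call each of these events a \emph{failure}:
\begin{enumerate}[label=(\alph*)]
\item $|\xi_i|>2T_0^{w_i-1/4}$ for some $i\in I$;
\item a base reaction or a trigger occurs in a cleaning phase;
\item a cycle lasts longer than $T_0^{\omega+1}$ or contains more than $L^2$ slow reactions;
\item $|x_Z|$ exceeds $4L^4$ in a cleaning phase, $L$ just before a release, or $3L^4$ in a working phase.
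\end{enumerate}
We stop at the first failure, when $T<T_0/2$, when a cycle ends with $T\ge4T_0$, or after $\lceil T_0^{\omega+1}\rceil$ cycles. Until then $H$ changes by $O(L^2)$ in a cycle, $T$ is comparable to $T_0$, and $x_R=T^\omega(1+O(T^{-1}))$. A base reaction or trigger with source $y$ and constant $\kappa$ therefore has rate
\begin{equation}\label{eq:ideal}
\kappa\,T^{w\cdot y}(x_Z)_{y_Z}\bigl(1+O(T_0^{-1/4})\bigr),
\end{equation}
where $T$ may be frozen at its value at the start of the cycle. Dropping the last factor defines the \emph{ideal} rates.

\smallskip
\emph{Step 1: the abundant species.} Suppose that $T_0^{w_i-1/4}\le|\xi_i|\le2T_0^{w_i-1/4}$. The two buffer reactions of $S_i$ have rates of order $T_0^{8\omega}$, and the one that reduces $|\xi_i|$ is faster by a factor of at least $1+cT_0^{-1/4}$. All other reactions that change $\xi_i$ do so by $O(1)$, at total rate $O(T_0^{4\omega})$. So $\exp(c'T_0^{-1/4}|\xi_i|)$ is a supermartingale in this band, for a small $c'>0$. Since $w_i\ge1$, each attempt to cross the band succeeds with probability $O(\exp(-c'T_0^{1/2}))$. The expected number of jumps before stopping is polynomial in $T_0$. Hence failure (a) has negligible probability.

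In the remaining steps we follow only $(x_Z,x_D,H)$. After a failure of type (a) we let this triple continue as if each abundant count were exactly $T^{w_i}$. This affects only an event of negligible probability, and lets us use \eqref{eq:ideal} throughout. All estimates for a cycle are conditional on the past at its start.

\smallskip
\emph{Step 2: the cleaning phase.} Releases have total rate of order $T_0^{4\omega}$. By \eqref{eq:ideal}, failure (b) has probability at most $T_0^{-3\omega+o(1)}$ per cycle. In its absence, and on a clock running at speed $(x_R)_8$, the coordinates of $x_Z$ are independent chains with immigration rate $a$ and death rate $1$ per molecule. The duration of the phase on this clock is independent of them. It lies between $T_0$ and $T_0^{4\omega+1}$, except with probability $O(T_0^{1-4\omega})$.

By time $T_0$ all initial molecules have died, up to a negligible probability. At any time the number of surviving immigrants is dominated by a Poisson variable with mean $a|Z|$. Over a polynomial time it exceeds $L$ with negligible probability. So the first two parts of (d) have probability $O(T_0^{1-4\omega})$ per cycle. Moreover, with probability at least $1-Ca$, the phase ends with the release of $y_*$ at $x_Z=0$.

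\smallskip
\emph{Step 3: the working phase.} The species $Q$ appears at a constant rate. Each of its molecules is removed at rate $O(T_0^\omega)$ and causes a trigger at a constant rate. In each unit of time a trigger thus occurs with probability at least $cT_0^{-\omega}$. Together with \ref{P2}, this shows that (c) has negligible probability.

Let $U(z)=\log(z!/a^{|z|})\ge|z|$. Let $z_0$ be the value of $x_Z$ at the start of the working phase or just after a slow reaction, and assume $U(z_0)\le3L^4$. Follow $x_Z$ on $B=\{z:U(z)\le U(z_0)+L^2\}$. Regard slow reactions, triggers, and fast reactions leaving $B$ as exits, labeled by their reaction and stock. Since $|B|=O(L^{4|Z|})$, Lemma~\ref{lem:perturb} shows that the exit probabilities agree with those of the ideal chain up to a factor $1+o(1)$.

Put $\mu(z)=T^{-s(z)}a^{|z|}/z!$. For a reaction with source $y$, stock $u$ and constant $\kappa$, the product of $\mu(y_Z+u)$ and the ideal rate is
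\begin{equation}\label{eq:flux}
\kappa\,T^{H(y+u)}\,a^{|y_Z|+|u|}/u!\,.
\end{equation}
By Lemma~\ref{lem:base}(ii) and the choice of the constants on $\G$, this is the same for a fast step and its reverse. So the ideal chain, killed at the exits, is reversible with respect to $\mu$. If $g(z,z')$ is the expected time it spends at $z'$ when started at $z$, then
\[
\mu(z_0)g(z_0,z)=\mu(z)g(z,z_0)\le\mu(z)g(z_0,z_0).
\]
Thus the probability of each exit is at most \eqref{eq:flux} multiplied by $g(z_0,z_0)/\mu(z_0)$, with equality for the exits at $z_0$.

The argument with $Q$ gives $g(z_0,z_0)=O(T_0^\omega)$. One reaction changes $U$ by $O(\log L)$, so the probability of leaving $B$ by a fast reaction is at most $T_0^{O(1)}e^{-L^2/2}$, which is negligible. The working phase starts with $U\le L^2$, and we stop it once it has more than $L^2$ slow reactions. Hence $U\le3L^4$ throughout, up to a negligible probability. Summing over cycles and using $\omega\ge2$, the total probability of a failure is $o(1/T_0)$.

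\smallskip
\emph{Step 4: the gain in a cycle.} Take $z_0=y_{*,Z}$ in Step 3, and let $p$ be the ideal probability of exiting by the trigger of $y_*$ with stock $0$. The reaction $y_*\to y_*'$ with stock $0$ is then the exit with probability $\delta p$. We have $H(y_*)=0$, while $H(y+u)\le0$ for all slow reactions and triggers. By \eqref{eq:flux}, the same two reactions with nonzero stock have total probability at most $Cap$. All other slow reactions and triggers have $\kappa\le a^{m+1}$, so their total probability is also at most $Cap$. Hence $(1+\delta)p\ge1-Ca$ for large $T_0$.

Call a cycle \emph{regular} if $y_*$ is released at $x_Z=0$ and the first exit is one of the two exits with stock $0$ just described. By Step 2, a cycle is regular with probability at least $1-C\delta^2$. With probability between $\delta/2$ and $2\delta$, it is regular and that exit is $y_*\to y_*'$, which raises $H$ by at least $1$.

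By \ref{P1}, $H$ can decrease only in a cycle that is not regular, or through slow reactions that follow such a gain. By \ref{P2}, the number of further slow reactions before the next trigger is at least $k$ with probability at most $(2\delta)^k$. The expected total decrease in a cycle is therefore at most $C\delta^2$. Failures change these expectations by $o(1)$. So for small $\delta$ and large $T_0$, the conditional mean increment of $H$ in a cycle is at least $\delta/4$.

These increments are $O(L^2)$. By Azuma's inequality, up to a negligible probability, the total increment after $k$ cycles is at least $\delta k/8-T_0$ for all $k$ up to the stopping time. Initially $H=\omega T_0^\omega\ge2T_0^2$. So in the absence of failures $T$ stays above $T_0/2$, and a cycle ends with $T\ge4T_0$ after $O(T_0^\omega)$ cycles. The state at that moment is ready, because $4^{3/4}>2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
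For a large integer $n$, the state with $x_D=1$, $x_Z=0$, $x_R=n^\omega$ and $x_i=n^{w_i}$ for $i\in I$ is ready, and has $T_0=n+O(1)$. Apply Lemma~\ref{lem:stage} repeatedly. All applications succeed with probability at least $1-\sum_{k\ge0}4^{-k}/T_0>0$. On this event $H$, and therefore $|X|$, tends to infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Unions of recoverable networks are recoverable, so (i) implies (ii) by Theorem~\ref{thm:suff}. Reversible networks are recoverable, so (ii) implies (iii). A stable chain cannot tend to infinity with positive probability, so (iii) implies (i) by Theorem~\ref{thm:nec}.
\end{proof}

\section{Structural network conditions}\label{sec:classes}

We conclude by comparing recoverability with the endotactic condition. The two are related by taking $s$ linear.

\begin{lem}\label{lem:binary}
Let $y\to y'$ belong to a binary endotactic subnetwork of $\Net$, and let $H$ be an obstruction for $(y\to y',0)$. Then $H(0)>0$, and $s$ is not constant.
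\end{lem}
\begin{proof}
If $s$ were constant, then $v=w$ would violate the endotactic condition for $y\to y'$.

Suppose that $H(0)\le0$. Define $v_i=H(S_i)-H(0)$ and $\bar H(x)=v\cdot x+H(0)$. The functions $H$ and $\bar H$ agree on every binary complex, except possibly on those made of two molecules from $Z$. On these exceptional complexes both are at most $H(0)\le0$. In particular $\bar H(y')=H(y')>0$. Also $\bar H(y)=0$. Indeed, if $y$ is exceptional, then $H(y)=0$ forces $H(0)=0$ and $v_i=0$ for the species in $y$.

The endotactic condition now gives a binary reaction $\tilde y\to\tilde y'$ with $\bar H(\tilde y)>0$ and $\bar H(\tilde y')<\bar H(\tilde y)$. Then $H(\tilde y)=\bar H(\tilde y)>0$, while $H(\tilde y')$ either equals $\bar H(\tilde y')$ or is at most $0$. This is a descending step of positive order, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
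(i) Suppose that $v$ and $y\to y'$ violate the endotactic condition. Only the signs of finitely many integer linear forms in $v$ matter, so we may take $v\in\Z^d$. Let $v^+$ and $v^-$ be its positive and negative parts. Put $w=v^+$ and $s(z)=\min\{v^-\cdot z,K\}+v\cdot y$, with $K$ large. Then $H(y)=0<H(y')$. For a step $(\tilde y\to\tilde y',u)$ of positive order, the truncation at $K$ is inactive at $\tilde y+u$, and $v\cdot\tilde y>v\cdot y$. Its increment is therefore at least $v\cdot(\tilde y'-\tilde y)\ge0$. So $H$ is an obstruction, and the network is not recoverable by Lemma~\ref{lem:obstruction}(i).

(ii) One direction is (i). For the other, suppose that the network is endotactic but not recoverable. Lemma~\ref{lem:obstruction}(ii) gives an obstruction $H$, and $H(0)>0$ by Lemma~\ref{lem:binary}. If $s(u)=s(0)$ and $i\in Z$, then the step $(0\to S_i,u)$ has positive order. It is not descending, so $s(u+S_i)=s(0)$. By induction $s$ is constant, which contradicts Lemma~\ref{lem:binary}.

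(iii) Let $w\in\N^d$ have $w_i>0$ for some $i$. The reactions of the weakly reversible parts satisfy \ref{R1}. Repeating the outflow of $S_i$ gives strict $w$-paths from $0$ along which $w\cdot x\to-\infty$. Since every inflow and outflow has $0$ as its source or product, all of them satisfy \ref{R2}. Finally, suppose that a reaction of a binary endotactic part is not $w$-recoverable, and let $H$ be the obstruction given by Lemma~\ref{lem:obstruction}(ii). The step $(S_i\to0,0)$ is descending, so its order $w_i+H(0)$ is at most zero. This contradicts Lemma~\ref{lem:binary}.
\end{proof}

\end{document}
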